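# A short proof of the partially dynamic 3/2-approximation of diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona, Henzinger, Roditty, Vassilevska Williams and Wein reduced the maintenance of a nearly 3/2-approximate diameter, under edge insertions or deletions, to about √(n/D) single-source shortest-path computations. We give a short proof of their theorem. The algorithm repeats one step: pick a random vertex whose ball contains no source, then make sources of that vertex and of a random vertex in its ball. It has no sample sizes, no threshold on ball sizes and no failure tests. The square root comes from one application of Cauchy–Schwarz. The proof also improves the additive error and the dependence on ε, and it handles an adaptive adversary for both kinds of update.

## 1. The theorem

### Setting

We use the setting of [1, Section 2.1]. An unweighted directed graph, with n ≥ 2 vertices and at most m edges, undergoes either only insertions or only deletions. Its current diameter D is assumed finite. The extreme values of D over the update sequence are $D_{\min}$ and $D_{\max}$.

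We are given a shortest-path subroutine for the same kind of updates. Given a source s, a depth K and an accuracy δ, it maintains estimates d′ of all distances from s, or of all distances to s, such that

$$(1-\delta)d\le d'\le d\qquad\text{whenever the true distance } d \text{ is at most } K. \tag{1}$$

It reports the estimates that change, and its total time is $T(n,m,K,\delta)\ge m$. As in [1], changing K or δ by a constant factor is taken to change T by a constant factor. For undirected graphs, an undirected subroutine suffices.

An *oblivious* adversary fixes the updates in advance. An *adaptive* adversary chooses each update after seeing all previous outputs.

### Previous results

The main algorithmic theorem of [1] is the following (Theorem 1.5, restated as Theorem 4.1, in the arXiv version).

> For every ε > 0, a Las Vegas algorithm maintains $\hat D$ with $\frac23(1-\varepsilon)D-\frac23\le\hat D\le D$. With high probability its total time is
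> $$\tilde O\Big(\varepsilon^{-2}\max_{D_{\min}\le K\le D_{\max}}T(n,m,K,\varepsilon)\sqrt{n/K}\Big).$$
> The adversary is oblivious for insertions and adaptive for deletions.

The lower bounds and the other algorithms in [1] are separate statements and are not treated here.

Independently, Choudhary and Gold [4] maintained a (3/2+ε)-approximation in expected time $\tilde O(\varepsilon^{-2}m\sqrt n\,D_{\max})$ for insertions and $\tilde O(\varepsilon^{-1}m\sqrt n\,D_{\max})$ for deletions. Both papers adapt the static method of [2, 3]: hit all large neighbourhoods, then treat one small neighbourhood separately.

Recent work simplifies and derandomizes static diameter algorithms [5], handles a single edge change [6], and speeds up the subroutine [7]. I know of no later, simpler proof of the reduction itself.

### What is new

**Theorem 1.** *Let 0 < ε < 1. For insertions and for deletions, there is a Las Vegas algorithm that maintains $\hat D$ with*

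$$\tfrac23(1-\varepsilon)D-\tfrac13\le \hat D\le D .$$

*Against an adaptive adversary, its total time is with high probability*

$$O\Big(\varepsilon^{-3/2}\log^2(n/\varepsilon)\max_{D_{\min}\le K\le D_{\max}}T(n,m,K,\varepsilon)\sqrt{n/K}\Big).$$

This implies the theorem of [1], because $\varepsilon^{-3/2}\log^2(n/\varepsilon)=O(\varepsilon^{-2}\log^2 n)$ and the case ε ≥ 1 is trivial.

The main contribution is the proof. The proof in [1] uses:

- a global hitting set;
- a distinguished far vertex, maintained in phases;
- a second sample, maintained inside that vertex's changing ball, whose size is balanced against the first;
- three failure conditions that trigger reinitialization;
- a changing family of parallel guesses for D.

Here a single loop, analysed by inequality (4), replaces the first four items. Only one guess is active at a time.

Several ingredients are borrowed. Certifying an upper bound by an in-dominating or out-dominating set is implicit in [2, 3] and explicit in [4]. The use of many vertices of a long path in (2), and the halving argument at the end of Section 3, come from [1]. Picking a random element of an unhit set is a classical covering rule [10]. Restarting with fresh randomness whenever the output changes is the sketch switching of [8]. Everything needed is proved below.

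## 2. Testing one guess

Put δ = ε/4 and β = 1 − δ. For a real guess ℓ > 0, let

$$r=\frac{(1+\delta)\ell+1}{2},\qquad \mathrm{Out}(u)=\{y: d(u,y)\le r\},\qquad \mathrm{In}(v)=\{y:d(y,v)\le r\}.$$

We call these sets *balls*.

The procedure Test(ℓ) keeps a set S of sources, initially empty. It runs the subroutine to and from every source, with accuracy δ and depth K = ⌊ℓ⌋ + 1. When started, and after every update, it does the following.

> **Test(ℓ)**
>
> 1. If some estimate exceeds βℓ, answer LARGE.
> 2. Otherwise, answer SMALL if every vertex y has a source s with d′(y,s) ≤ r, or if every vertex y has a source s with d′(s,y) ≤ r.
> 3. Otherwise perform a *round*. Choose u uniformly from U = {y : Out(y) ∩ S = ∅}. Choose x uniformly from Out(u). Add u and x to S, and go to step 1.

**Lemma 2.**

(a) *If the answer is LARGE, then D > βℓ.*

(b) *Whenever step 2 is reached, all distances to and from sources are at most ℓ. In particular, all estimates then satisfy βd ≤ d′ ≤ d.*

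(c) *If the answer is SMALL, then βD ≤ (3ℓ+1)/2, and also D ≤ 2ℓ.*

(d) *Whenever a round starts, U is nonempty and some ball In(v) contains no source.*

*Proof.* (a) Consider an estimate above βℓ. By (1), the corresponding distance is either at least that estimate or greater than K.

(b) Suppose a distance to or from a source exceeds ℓ. Then some vertex on the shortest path is at distance exactly K, in the same direction. Its estimate is at least βK > βℓ, so step 1 would have answered.

(c) Any two vertices are joined through a source by two paths, one of length at most min(r/β, ℓ) and the other of length at most ℓ. Hence D ≤ 2ℓ and βD ≤ r + βℓ ≤ (3ℓ+1)/2.

(d) Both conditions of step 2 failed, and d ≥ d′ by (b). ∎

Every round adds a new source u, so the test performs at most n rounds in total.

A round takes two breadth-first searches, one backwards from S to find U and one forwards from u. It starts at most four instances of the subroutine. For steps 1 and 2, keep counts of:

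- the estimates above βℓ;
- for each vertex and direction, the sources with estimate at most r;
- for each direction, the vertices with no such source.

These counts take constant time per changed estimate. Thus **the total cost of a test is O(T(n,m,K,δ)) per round.**

## 3. Counting the rounds

We need the standard fact that a fixed set cannot survive many chances of being hit.

**Lemma 3.** *Fix a set B and a number λ ≥ 1. Consider a finite process that, in step i, selects a nonempty set $A_i$ depending on the past and then draws $x_i$ uniformly from $A_i$. With probability at least $1-e^{1-\lambda}$, every step j with $x_1,\dots,x_{j-1}\notin B$ satisfies*

$$\sum_{i\le j}\frac{|A_i\cap B|}{|A_i|}\le\lambda .$$

*Proof.* The i-th term $p_i$ is the conditional probability that $x_i\in B$. Let $M_j=e^{p_1+\dots+p_j}$ if $x_1,\dots,x_j\notin B$, and let $M_j=0$ otherwise. Since $(1-p)e^p\le1$, this is a nonnegative supermartingale with $M_0=1$. It therefore reaches $e^{\lambda-1}$ with probability at most $e^{1-\lambda}$. If it never does, each j as in the statement has $p_1+\dots+p_{j-1}<\lambda-1$ and $p_j\le 1$. ∎

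The next lemma is the heart of the proof. Every sampled ball avoids the earlier samples, so the sampled balls overlap little. But nearly all of them meet one fixed unhit ball, so they must be large. There is not room for many large balls with little overlap.

**Lemma 4.** *Fix the update sequence and let 0 < η < 1. With probability at least 1 − η, the total number of rounds of Test(ℓ) is*

$$O\Big(\big(1+\sqrt{n/(\delta\ell)}\,\big)\log(n/\eta)\Big).$$

*Proof.* The sequence contains at most n² graphs, and so at most 2n³ balls. Take λ = 1 + ln(4n³/η).

Let $G_i$ be the graph at round i. Let $u_i,x_i$ be the vertices chosen in that round, and let $A_i$ be the ball $\mathrm{Out}(u_i)$ in $G_i$. With probability at least 1 − η/2, the conclusion of Lemma 3 holds for all the balls simultaneously.

Write ecc(u) for $\max_y d(u,y)$. Call round i *good* if $\mathrm{ecc}(u_i)\le\ell$ in $G_i$, and *bad* otherwise. Let k be the last round, and let I be the set of good rounds before it.

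**Good rounds.** By Lemma 2(d), some ball B = In(v) of $G_k$ contains no source when round k starts. We claim that

$$|A_i\cap B|\ge\delta\ell\qquad\text{for all } i\in I. \tag{2}$$

We have $d(u_i,v)\le\ell$ in $G_i$ because round i is good, and in $G_k$ by Lemma 2(b). One of these graphs is a subgraph of the other. A shortest path from $u_i$ to v in the smaller graph thus lies in both and has length p ≤ ℓ. Also p > r, since $u_i\notin B$.

The vertices at positions in [p − r, r] along this path belong to $A_i\cap B$. This interval lies within [0, p] and has length 2r − p ≥ δℓ + 1, which proves (2).

Now apply Lemma 3 twice. The ball $A_j$ avoids $x_1,\dots,x_{j-1}$, because $u_j$ was chosen from U. The ball B avoids $x_1,\dots,x_{k-1}$. Together with (2), this gives

$$\sum_{i\le j}\frac{|A_i\cap A_j|}{|A_i|}\le\lambda\quad\text{for every } j,
\qquad\qquad
\sum_{j\in I}\frac{\delta\ell}{|A_j|}\le\lambda. \tag{3}$$

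For each i ∈ I, spread one unit of weight evenly over $A_i$. Let w(y) be the total weight on vertex y, so that $\sum_y w(y)=|I|$. By Cauchy–Schwarz, symmetry in i and j, and (3),

$$\frac{|I|^2}{n}\;\le\;\sum_y w(y)^2\;=\;\sum_{i,j\in I}\frac{|A_i\cap A_j|}{|A_i|\,|A_j|}\;\le\;2\sum_{j\in I}\frac{\lambda}{|A_j|}\;\le\;\frac{2\lambda^2}{\delta\ell}. \tag{4}$$

Hence $|I|\le\lambda\sqrt{2n/(\delta\ell)}$.

**Bad rounds.** By Lemma 2(b), after a round chooses u, no further round starts until ecc(u) ≤ ℓ. Under deletions, therefore, only the last round can be bad.

Under insertions, the set Z = {y ∈ U : ecc(y) > ℓ} only shrinks. Conditional on the past and on a round being bad, its vertex u is uniform in Z.

The fixed update sequence determines when, if ever, each vertex's eccentricity becomes at most ℓ. Only vertices for which this happens strictly later than for u can remain in Z at the next round. Their expected number is at most |Z|/2.

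Let $z_j$ be the size of Z at the start of the j-th bad round, or 0 if there is no such round. We have shown that $\mathbb E z_{j+1}\le\frac12\mathbb E z_j$. So the probability of more than j bad rounds is at most $\mathbb E z_{j+1}\le n2^{-j}$. Taking $j=\lceil\log_2(2n/\eta)\rceil$ completes the proof. ∎

## 4. Proof of Theorem 1

**Algorithm.** With two breadth-first searches, find the largest distance ρ to or from an arbitrary vertex. Initially ρ ≤ D ≤ 2ρ. Run one test at a time:

- *Insertions.* Start with ℓ = 2ρ. Whenever the test answers SMALL, replace ℓ by βℓ.
- *Deletions.* Start with ℓ = ρ. Whenever the test answers LARGE, replace ℓ by ℓ/β.

Each time ℓ changes, discard the test and start a new one on the current graph, with fresh randomness. When the current test gives the answer that leaves ℓ unchanged, output $\hat D=\beta^2\ell$ and wait for the next update.

**Approximation.** At every output,

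$$\beta^2\ell\le D\qquad\text{and}\qquad\beta^2D\le\frac{3\ell+1}{2}. \tag{5}$$

Under insertions, the first inequality follows from the current answer LARGE. The second follows from the earlier answer SMALL for the guess ℓ/β, since D has not increased.

Under deletions, the second inequality follows from the current answer SMALL. The first follows from the earlier answer LARGE for the guess βℓ, since D has not decreased.

If there was no earlier test, the initial choice of ℓ gives the missing inequality. By (5),

$$D\;\ge\;\hat D\;\ge\;\frac{\beta^2(2\beta^2D-1)}{3}\;\ge\;\tfrac23(1-\varepsilon)D-\tfrac13 .$$

This holds for all outcomes of the random choices.

**Number of tests.** By Lemma 2, ℓ is decreased only when D ≤ 2ℓ, and increased only when D > βℓ. Since β ≥ 3/4, every guess lies in $[D_{\min}/3,\;2D_{\max}]$. The guesses form a geometric sequence, so there are $O(\varepsilon^{-1}\log n)$ tests.

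**Adaptivity.** Fix the adversary's random bits and the history before a given test starts. Every output during this test equals β²ℓ. Let σ be the sequence of legal updates that the adversary would make if it kept receiving this value. Then σ does not depend on the test's random choices, and the test sees a prefix of σ. So Lemma 4 applies to every test.

**Time.** Take $\eta=\varepsilon n^{-c-1}$ for any constant c. By a union bound, with probability $1-O(n^{-c})$ every test obeys Lemma 4. As ℓ ≤ 2n, the test with guess ℓ then costs

$$O\Big(T(n,m,\lfloor\ell\rfloor+1,\varepsilon/4)\,\sqrt{n/(\varepsilon\ell)}\,\log(n/\varepsilon)\Big).$$

Both ℓ and ⌊ℓ⌋ + 1 are within a constant factor of an integer in $[D_{\min},D_{\max}]$. Summing over the $O(\varepsilon^{-1}\log n)$ tests gives the stated bound. ∎

### Choice of subroutine

Even–Shiloach trees [9] have T = O(mK), which gives total time $\tilde O(\varepsilon^{-3/2}m\sqrt{nD_{\max}})$.

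The preprint [7] gives deterministic (1+δ)-approximate incremental and decremental single-source distances in directed graphs in total time $m^{1+o(1)}/\delta$. Dividing its estimates by 1 + δ yields (1), and hence total time $m^{1+o(1)}\sqrt n$ for fixed ε.

A randomized subroutine only needs its guarantees against an oblivious adversary. Each instance sees a segment of the fixed sequence σ, starting at a time that is independent of its own random bits.

## References

1. B. Ancona, M. Henzinger, L. Roditty, V. Vassilevska Williams, N. Wein. Algorithms and hardness for diameter in dynamic graphs. ICALP 2019; arXiv:1811.12527.
2. D. Aingworth, C. Chekuri, P. Indyk, R. Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). *SIAM J. Comput.* 28(4):1167–1181, 1999.
3. L. Roditty, V. Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. STOC 2013.
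4. K. Choudhary, O. Gold. Diameter spanners, eccentricity spanners, and approximating extremal distances. arXiv:1812.01602, 2018.
5. Y. Kirkpatrick, L. Roditty, R. Qi, V. Vassilevska Williams. New diameter approximations via distance oracle techniques. arXiv:2604.27142, 2026.
6. S. Hiken, Y. Kirkpatrick, J. Nogler, V. Vassilevska Williams. The cost of changing edges for diameter computation and more. arXiv:2608.12628, 2026.
7. B. Cui, H. Li, X. Miao, H. Wang. Partially dynamic single-source shortest paths in almost-linear time. arXiv:2610.07468, 2026.
8. O. Ben-Eliezer, R. Jayaram, D. P. Woodruff, E. Yogev. A framework for adversarially robust streaming algorithms. arXiv:2003.14265, 2020.
9. S. Even, Y. Shiloach. An on-line edge-deletion problem. *J. ACM* 28(1):1–4, 1981.
10. L. Pitt. A simple probabilistic approximation algorithm for vertex cover. Technical report, Yale University, 1985.
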